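\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\al{\alpha}
\def\be{\beta}
\def\om{\omega}
\def\lam{\lambda}
\def\ep{\epsilon}
\def\na{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\A{\mathcal A}
\def\LL{\mathcal L}

\title{The existence threshold for extremal functions of the Moser--Trudinger inequality of Adimurthi--Druet type in $W^{1,2}(\R^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the subcritical variational problem
\[
MT(\be,\al)=\sup_{\|\na u\|_2^2+\|u\|_2^2\le1}\int_{\R^2}\Big(e^{\be(1+\al\|u\|_2^2)u^2}-1\Big)dx .
\]
Nguyen showed that it has a maximizer if $\be>\be_0(\al)=\frac{2(1+2\al)}{(1+\al)^2B_2}$, where $B_2$ is the sharp Gagliardo--Nirenberg constant, and that it has none if $\be$ is sufficiently small. We prove that his sufficient condition is also necessary for every $\al\ge1/3$, and that it is not necessary for $\al\le1/20$. The change takes place at a single value $\al_*$. For $\al<\al_*$ the threshold lies between $\frac{15}{16}\be_0(\al)$ and $\be_0(\al)$, and a maximizer exists at the threshold itself. The main step is an explicit upper bound for the Adachi--Tanaka constant.
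\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain. By the theorem of Moser \cite{M}, the integral of $e^{\be u^2}$ is bounded on the unit ball of $W^{1,2}_0(\Omega)$ exactly when $\be\le4\pi$. Adimurthi and Druet \cite{AD} found that $4\pi$ can be replaced by $4\pi(1+\al\|u\|_2^2)$ as long as $\al$ is below the first Dirichlet eigenvalue. On the whole plane, Adachi and Tanaka \cite{AT} proved that
\begin{equation}\label{eq:AT}
\sup_{0<\|\na u\|_2^2\le t}\frac1{\|u\|_2^2}\int_{\R^2}(e^{u^2}-1)\,dx<\infty\quad\Longleftrightarrow\quad t<4\pi ,
\end{equation}
and Ruf \cite{Ruf} reached the exponent $4\pi$ by using the full Sobolev norm. The corresponding supremum of Adimurthi--Druet type is
\[
MT(\be,\al)=\sup_{\|\na v\|_2^2+\|v\|_2^2\le1}J(v),\qquad J(v)=\int_{\R^2}\Big(e^{\be(1+\al\|v\|_2^2)v^2}-1\Big)dx .
\]
Do \'O and de Souza \cite{dOdS} showed that it is finite for $\be\le4\pi$ and $0\le\al<1$.

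Maximizers can fail to exist even for $\be<4\pi$, because maximizing sequences may vanish. This was discovered by Ishiwata \cite{I} for $\al=0$; see also \cite{IIW} for existence thresholds under more general constraints. Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^3$ in $\R^2$, which is unique by \cite{K}, and put $M=\|Q\|_2^2$. Then $\|\na Q\|_2^2=M$ and $\|Q\|_4^4=2M$. By \cite{W},
\begin{equation}\label{eq:GN}
\|u\|_4^4\le B_2\|\na u\|_2^2\|u\|_2^2,\qquad B_2=2/M,
\end{equation}
with equality only for $Q$, up to multiples, dilations and translations. Set
\[
\be_0(\al)=\frac{2(1+2\al)}{(1+\al)^2B_2}=\frac{1+2\al}{(1+\al)^2}\,M .
\]
For $0\le\al<1$, Nguyen \cite[Theorem 1.1]{N} proved that the analogue of $MT(\be,\al)$ in dimension $N\ge3$ is attained for every subcritical $\be$. In the plane he obtained a maximizer for $\be_0(\al)<\be<4\pi$, and nonexistence for sufficiently small $\be$. The exponents in between were left undecided. The extension of his theorem to Adams inequalities in \cite{MOR} leaves the same gap.

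Our aim is to fill this gap. We allow every $\al\ge0$, and we put
\[
\bar\be(\al)=4\pi\quad\text{if }\al\le1,\qquad \bar\be(\al)=\frac{16\pi\al}{(1+\al)^2}\quad\text{if }\al\ge1 .
\]
It follows from \eqref{eq:AT} and \eqref{eq:pair} below that $MT(\be,\al)$ is finite for $\be<\bar\be(\al)$ and infinite for $\be>\bar\be(\al)$. Testing \eqref{eq:GN} with $(1+|x|^2)^{-2}$ gives
\begin{equation}\label{eq:M}
M\le\tfrac{14}{15}\cdot4\pi ,
\end{equation}
so that $\be_0(\al)<\bar\be(\al)$. Our main result is the following.

\begin{theorem}\label{main}
There is a number $\al_*\in(\frac1{20},\frac13)$ such that the following holds for all $\al\ge0$ and $0<\be<\bar\be(\al)$.
\begin{description}
\item[(i)] If $\al>\al_*$, and in particular if $\al\ge1/3$, then $MT(\be,\al)$ is attained if and only if $\be>\be_0(\al)$.
\item[(ii)] If $\al<\al_*$, and in particular if $\al\le1/20$, then there is $\be_*(\al)\in(\frac{15}{16}\be_0(\al),\be_0(\al))$ such that $MT(\be,\al)$ is attained if and only if $\be\ge\be_*(\al)$.
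\item[(iii)] $MT(\be,\al_*)$ is attained if $\be>\be_0(\al_*)$ and is not attained if $\be<\be_0(\al_*)$.
\end{description}
Whenever it is not attained, $MT(\be,\al)=\be(1+\al)$.
\end{theorem}

Thus the natural conjecture that $\be_0(\al)$ is the exact threshold is true for $\al\ge\al_*$ and false for $\al<\al_*$. The nonexistence statements come from a quantitative form of \eqref{eq:AT}.

\begin{theorem}\label{main2}
Let $0<b<1$ and let $u\in W^{1,2}(\R^2)$ satisfy $0<\|\na u\|_2^2\le\frac5{16}b(4-b)M$. Then
\[
\int_{\R^2}(e^{u^2}-1)\,dx<\frac{4}{(1-b)(4-b)}\,\|u\|_2^2 .
\]
\end{theorem}

This bound is sharp to first order as $b\to0$, as multiples of $Q$ show.

We do not determine the exact value of $\al_*$, nor whether there is a maximizer at the single point $(\be_0(\al_*),\al_*)$. We do prove that
\begin{equation}\label{eq:kappa}
\frac{\al_*^2}{(1+2\al_*)^2}\ge\kappa,\qquad\text{where }\kappa=\frac{\|Q\|_6^6}{6M}-1,
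\end{equation}
and we conjecture that equality holds. A nonrigorous numerical evaluation of $\kappa$ would then give $\al_*\approx0.14$. The critical exponent $\be=4\pi$, for which see \cite{N,LZ}, is not treated here.

We now describe the proof. The passage from $MT(\be,\al)$ to the quotient in \eqref{eq:AT} is the scaling argument of Cassani, Sani and Tarsi \cite{CST} and of Lam, Lu and Zhang \cite{LLZ}. The treatment of vanishing follows \cite{I,N}. The new point is a global estimate. If Theorem \ref{main2} failed, there would be a radial solution of $-\Delta u=u(e^{u^2}-\lam)$ whose mass and energy are both too small. For $\lam\le3$ we exclude it by a Bochner type identity, in the spirit of Gidas and Spruck \cite{GS}. For $\lam\ge3$ we exclude it by applying a sharp inequality of Del Pino and Dolbeault \cite{DD} to a nonlinear function of $u$.

Two recent papers are close to ours. Cassani, Zhang and Zhu \cite{CZZ} prove uniqueness of the extremals for \eqref{eq:AT} and expand the best constant to second order at $t=0$. Lemma \ref{compact}(b) is a form of that expansion, and the flux identity and the convexity used in Lemma \ref{height} also appear in their work. Guo and Liu \cite{GL} use an estimate for the sixth moment of $Q$ to separate a local threshold from a global one for an additive $L^4$ perturbation of Ruf's functional. Proposition \ref{sixth} plays the same role in part (ii).

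Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, and integrals without limits are taken over $\R^2$. A decimal followed by dots is a truncated value of an explicit function; the other decimals are exact.

In \S2 we rewrite the problem in scaling invariant form. In \S3 we collect identities for radial solutions and estimate $\kappa$. Theorem \ref{main2} is proved in \S4, and Theorem \ref{main} in \S5.

\section{The scaling invariant problem}

For $u\in W^{1,2}(\R^2)\setminus\{0\}$ put
\[
E(u)=\frac{\|\na u\|_2^2}{M},\qquad Y(u)=1-\frac{\|u\|_2^2}{\int(e^{u^2}-1)dx}\in(0,1).
\]
Both are invariant under dilations. Schwarz symmetrization preserves $Y$ and does not increase $E$. The function $t\mapsto Y(tu)$ is continuous and increasing on $(0,\infty)$, and it tends to $0$ as $t\to0$.

Let $\theta=\al/(1+\al)$. The relation $1-y=(1-b)(1-\theta b)$ defines an increasing bijection $b\mapsto y$ of $[0,1]$. Set
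\[
\om_\al(y)=\theta^2b^2,\qquad X_\al(y)=y-\om_\al(y)=(1+\theta)b(1-\theta b).
\]
If $\al\le1$, then $X_\al$ is strictly increasing. For fixed $y\in(0,1)$, the number $t=\theta b$ solves $\theta=t(1-t)/(y-t)$, so $\om_\al(y)$ is strictly increasing in $\al$. Finally, $\om_\al(y)/y^2=\theta^2/(1+\theta-\theta b)^2$ is continuous in $(\al,y)\in[0,\infty)\times[0,1]$ and equals $\al^2/(1+2\al)^2$ at $y=0$.

In $MT(\be,\al)$ only functions with $\|\na v\|_2^2+\|v\|_2^2=1$ matter. Given such a $v$, let $b=\|\na v\|_2^2$ and $u=\sqrt{\be(1+\al)(1-\theta b)}\,v$. Then
\begin{equation}\label{eq:pair}
E(u)=\frac{\be}{\be_0(\al)}X_\al(y),\qquad J(v)=\be(1+\al)\frac{1-y}{1-Y(u)} .
\end{equation}
We call $(u,y)$ an \emph{admissible pair} if $0<y<1$ and the first identity holds. After a dilation, every admissible pair comes from some $v$. Maximizing over $b$, we see that the supremum of $\|\na u\|_2^2$ over admissible pairs is $4\pi\be/\bar\be(\al)$.

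\begin{lemma}\label{compact}
Suppose that $E(u_n)\to E_0<4\pi/M$ and $Y(u_n)\to Y_0$.
\begin{description}
\item[(a)] If $Y_0>0$, then $Y_0<1$ and there is a nonnegative, radial, nonincreasing $u\ne0$ with $Y(u)=Y_0$ and $E(u)\le E_0$.
\item[(b)] If $Y_0=0$ and $E(u_n)<Y(u_n)$, then $\limsup\,(Y(u_n)-E(u_n))/Y(u_n)^2\le\kappa$.
\end{description}
Moreover, $(Y(tQ)-E(tQ))/Y(tQ)^2\to\kappa$ as $t\to0$.
\end{lemma}

\begin{proof}
We may replace $u_n$ by its symmetrization.

(a) Dilate so that $\|u_n\|_2=1$. By \eqref{eq:AT}, $Y_0<1$, and $e^{u_n^2}$ is locally bounded in $L^q$ for some $q>1$. Also $u_n(x)^2\le1/(\pi|x|^2)$, so the integral of $e^{u_n^2}-1-u_n^2$ over $\{|x|>r\}$ is $O(r^{-2})$ uniformly in $n$. Hence a weak limit $u$ satisfies $\int(e^{u^2}-1-u^2)dx=Y_0/(1-Y_0)$. Since $\|u\|_2\le1$, we have $Y(u)\ge Y_0$, and $E(u)\le E_0$. A suitable multiple $tu$ with $t\le1$ has the required properties.

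(b) Write $E_n=E(u_n)$. After a dilation, $u_n=\sqrt{ME_n}\,w_n$ with $\|w_n\|_2=\|\na w_n\|_2=1$. By \eqref{eq:AT} and \eqref{eq:M}, the sums $\sum_{k\ge1}M^k\|w_n\|_{2k}^{2k}/k!$ are bounded. Therefore
\[
Y(u_n)=a_nE_n+(d_n-a_n^2)E_n^2+O(E_n^3),\qquad a_n=\tfrac M2\|w_n\|_4^4\le1,\quad d_n=\tfrac{M^2}6\|w_n\|_6^6 .
\]
The hypothesis forces $a_n\to1$. Radial functions embed compactly in $L^4\cap L^6$, so every weak limit of $w_n$ is an extremal of \eqref{eq:GN} with both norms equal to $1$. It is thus $Q/\sqrt M$, and $d_n\to1+\kappa$. This proves (b). The same expansion gives the last assertion.
\end{proof}

The next lemma is contained in \cite{N} when $\al<1$.

\begin{lemma}\label{exist}
Let $\be<\bar\be(\al)$. Then $MT(\be,\al)\ge\be(1+\al)$, and the supremum is attained if the inequality is strict. It is strict if $\be>\be_0(\al)$.
\end{lemma}

\begin{proof}
For admissible pairs $(tQ,y)$ with $y\to0$ we have $Y(tQ)/y\to\be/\be_0(\al)$. By \eqref{eq:pair}, this gives the first and the last assertion.

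Suppose that the inequality is strict, and take a maximizing sequence of pairs with $y_n\to y$ and $Y(u_n)\to Y_0$. By \eqref{eq:AT} and \eqref{eq:pair}, $y<Y_0<1$. Lemma \ref{compact}(a) gives $u$ with $Y(u)=Y_0$ and $0<E(u)\le\be X_\al(y)/\be_0(\al)$. Then $y>0$, and $(tu,y)$ is admissible for some $t\ge1$. This pair yields a maximizer.
\end{proof}

\section{Radial solutions and the sixth moment of $Q$}

Let $u\in W^{1,2}(\R^2)$ be a positive, radial, nonincreasing solution of
\begin{equation}\label{eq:ode}
-\Delta u=h(u)=u\,\eta(u^2),
\end{equation}
where $\eta(s)=s-1$, or $\eta(s)=e^s-\lam$ with $\lam>1$. It is standard that $u$ is smooth, that $u_r<0$ for $r=|x|>0$, and that $u_r/u\to-\sqrt{-\eta(0)}$ as $r\to\infty$. Thus no boundary terms at infinity occur below. We write
\[
s=u^2,\qquad \Pi=\frac{|\na u|^2}{u^2},\qquad \la F\ra=\frac{\int Fu^2dx}{\int u^2dx},\qquad \A k(s)=\int_0^1k(st^2)\,dt .
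\]
Note that $\A s^n=s^n/(2n+1)$ and $\A(F+2sF')=F$. Testing \eqref{eq:ode} with $u\,\A k(u^2)$ gives, for smooth $k$,
\begin{equation}\label{eq:test}
\la k\,\Pi\ra=\la\eta\,\A k\ra .
\end{equation}

Put $P=u_r^2$ and $\xi=-u_r/r$, so that $u_{rr}=\xi-h$ and $r\xi_r=h-2\xi$. For functions $\gamma(u)$ and $\chi(u)$, differentiation yields
\begin{align}\label{eq:bochner}
\operatorname{div}\Big(\big[\gamma(2\xi-h)-(2\gamma\chi+\gamma')P\big]\na u\Big)
&=\gamma(2\xi-h-\chi P)^2-\big(\gamma\chi^2+2(\gamma\chi)'+\gamma''\big)P^2\notag\\
&\quad-\big(\gamma h'-2\gamma'h-4\gamma\chi h\big)P .
\end{align}
We shall integrate this identity with $\gamma>0$ and discard the square.

\begin{proposition}\label{sixth}
We have $\frac1{480}\le\kappa\le\frac{11}{384}$.
\end{proposition}

\begin{proof}
For $Q$ we have $\la\Pi\ra=1$, $\la s\ra=2$ and $\la s^2\ra=6+6\kappa$. Hence $\la s\Pi\ra=\frac43+2\kappa$ by \eqref{eq:test}. With $\gamma=1$ and $\chi=7/(4u)$, identity \eqref{eq:bochner} gives
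\[
\tfrac7{16}\le\tfrac7{16}\la\Pi^2\ra\le\la(6-4s)\Pi\ra=\tfrac23-8\kappa .
\]
This is the upper bound.

For the lower bound let $c=Q(0)$ and $H(u)=u^4/4-u^2/2$. As in classical uniqueness proofs \cite{PS}, we take the level $u=Q(r)\in(0,c]$ as the independent variable. The function
\[
z(u)=\tfrac12Q_r^2+H(Q)=\int_r^\infty Q_r(t)^2\,\frac{dt}t
\]
satisfies $z'=\xi>0$ and
\begin{equation}\label{eq:z}
2(z-H)z''=z'(2z'-h),\qquad z\ge H,\qquad z(c)=H(c),\qquad 2z'(c)=h(c).
\end{equation}
We claim that $z\ge w$, where $w(u)=0.232\,u^{11/5}+0.2\,u^3$.

One computes that $w'^2-ww''>0$ and that $w'h-2Hw''-2(w'^2-ww'')=u^{11/5}q(u^{1/5})$, where
\[
q(t)=0.10208-0.2368256\,t+0.6\,t^4-0.423168\,t^5-0.24\,t^9+0.20416\,t^{10}.
\]
By Descartes' rule, $q'$ has at most three positive zeros and $q''$ has at most two. The values of $q'$ at $0.6$, $0.7$, $1.08$, $1.1$ are $-0.008\ldots$, $0.036\ldots$, $-0.008\ldots$, $0.043\ldots$. So $q$ has exactly two local minima $t_1\in(0.6,0.7)$ and $t_2\in(1.08,1.1)$, and it is convex on $[0,t_1]$ and on $[t_2,\infty)$. Since $q(0.6)=0.0036\ldots$ and $q(1.1)=0.0021\ldots$, the tangent lines at these two points show that both minima are positive. Thus
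\begin{equation}\label{eq:barrier}
w'h-2Hw''>2(w'^2-ww'')>0\qquad(u>0).
\end{equation}

For large $r$ we have $z\ge Q^2/(Cr)$, so $z/w\to\infty$ as $u\to0$. If the claim is false, $z/w$ has a minimum $\tau\in(0,1)$ on $(0,c]$. At a point where it is reached,
\[
2(\tau w-H)w''\le w'(2\tau w'-h).
\]
At an interior point this follows from \eqref{eq:z}, $z'=\tau w'$ and $z''\ge\tau w''$. At $u=c$ the left side is zero and $h=2z'\le2\tau w'$. In both cases $w'h-2Hw''\le2\tau(w'^2-ww'')$, contrary to \eqref{eq:barrier}. This proves the claim.

By the weighted AM--GM inequality,
\[
z\ge\big(\tfrac{12}5\cdot0.232\big)^{5/12}\big(\tfrac{12}7\cdot0.2\big)^{7/12}u^{8/3}\ge0.419\,u^{8/3}.
\]
Put $a=c^2$; then $a>2$ because $H(c)=z(c)>0$. Integration by parts gives
\[
\int_0^c\frac{u^4z'}z\,du\le a^2\phi(a),\qquad \phi(a)=\ln(a-2)-\tfrac13\ln a-\ln1.676+\tfrac23 .
\]
The function $a^2/35-\phi(a)$ has second derivative larger than $2/35$ on $(2,\infty)$. At $a=4.88$ its value is $0.0007\ldots$ and its derivative has modulus less than $10^{-4}$. So it is positive. By the Cauchy--Schwarz inequality,
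\[
\int_0^c\frac{u^2z}{z'}\,du\ge\frac{(a^2/4)^2}{a^2\phi(a)}\ge\frac{35}{16}.
\]
Since $r\,|dr|=du/z'$, we conclude that
\[
M\Big(\frac76+\frac52\kappa\Big)=\int Q^2z(Q)\,dx=2\pi\int_0^c\frac{u^2z}{z'}\,du\ge\frac{35\pi}8 .
\]
Together with \eqref{eq:M}, this gives $\kappa\ge1/480$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

In this section $\om=\om_{1/3}$. Explicitly,
\[
\om(y)=\tfrac{25}{64}\Big(1-\sqrt{1-\tfrac{16}{25}y}\Big)^2=0.04\,y^2+0.0128\,y^3+0.00512\,y^4+\cdots,
\]
and all the coefficients are positive. We shall prove that
\begin{equation}\label{eq:m}
m:=\sup_{u\ne0}\frac{Y(u)-E(u)}{\om(Y(u))}<1 .
\end{equation}
This implies Theorem \ref{main2}. Indeed, its hypothesis is $E(u)\le X_{1/3}(y)$, where $1-y=(1-b)(1-b/4)$. By \eqref{eq:m}, $X_{1/3}(Y(u))<E(u)$. Hence $Y(u)<y$, which is the conclusion.

Assume from now on that $m\ge1$. Along a maximizing sequence we have $E<Y<1$. Since $25\kappa<1$ by Proposition \ref{sixth}, Lemma \ref{compact}(b) shows that $Y$ stays away from $0$. By Lemma \ref{compact}(a), $m$ is finite and is attained by a nonnegative, radial, nonincreasing function $u$. Put
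\[
y=Y(u),\qquad\lam=\frac1{1-y},\qquad\ep=\lam-1 .
\]
As $u$ maximizes $Y-m\,\om(Y)-E$, it solves
\[
-\Delta u=\frac{M(1-m\om'(y))}{\lam^2\|u\|_2^2}\,u(e^{u^2}-\lam).
\]
The coefficient is positive, because $\int u^2(e^{u^2}-\lam)dx=\int(u^2e^{u^2}-e^{u^2}+1)dx>0$. After a dilation it equals $1$. Then $u$ is a positive solution of \eqref{eq:ode} with $\eta=e^s-\lam$, and
\begin{equation}\label{eq:norms}
\|\na u\|_2^2=M\big(y-m\om(y)\big),\qquad\|u\|_2^2=M(1-y)^2\big(1-m\om'(y)\big).
\end{equation}

We introduce the functions
\[
R(s)=\frac{e^s-1-s}s=\sum_{n\ge1}\frac{s^n}{(n+1)!},\qquad S(s)=e^s-1-2R(s)=\sum_{n\ge2}\frac{(n-1)s^n}{(n+1)!}.
\]
The definition of $\lam$, the identity $\la\Pi\ra=\la\eta\ra$ and \eqref{eq:norms} give
\begin{equation}\label{eq:mom}
\la R\ra=\ep,\qquad\la S\ra=\rho\ep^2,\qquad\la\Pi\ra=\ep+\rho\ep^2,\qquad\text{where }\rho=1+\frac{m(y\om'-\om)}{y^2(1-m\om')}.
\end{equation}
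Since $m\ge1$,
\begin{equation}\label{eq:rho}
\rho\ge1+(0.04+0.0256\,y+0.01536\,y^2)(1+0.08\,y)\ge1.039+0.036\,y .
\end{equation}
We shall show that both $\lam\le3$ and $\lam\ge3$ are impossible. The first case needs a bound on $u(0)$.

\begin{lemma}\label{height}
If $\lam\le3$, then $u(0)<2.375$. In particular $s<5.65$ everywhere.
\end{lemma}

\begin{proof}
Let $c=u(0)$, and regard $p=-ru_r/2$ as a function of the level $u$. By \eqref{eq:M} and \eqref{eq:norms},
\begin{equation}\label{eq:energy}
\int_0^cp\,du=\frac{\|\na u\|_2^2}{4\pi}\le\frac{14}{15}X_{1/3}\Big(\frac23\Big)<0.602 .
\end{equation}
Suppose that $c=2.375\,\sigma$ with $\sigma\ge1$. Put $u_0=\sqrt{\ln\lam}$, $u_1=1.46\,\sigma$ and $L=2.62\,\sigma$. For $u\ge1.46$ we have
\[
\frac{h'}{2h}\le\ell(u):=\frac1{2u}+\frac u{1-3e^{-u^2}}=\frac1{2u}+\sum_{k\ge0}3^kue^{-ku^2}.
\]
In this range $\ell$ is convex and $\ell(u)/u$ is decreasing. As $\ell(1.46)=2.609\ldots$ and $\ell(2.375)=2.611\ldots$, it follows that $h'/(2h)\le L$ on $[u_1,c]$.

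From \eqref{eq:ode} we get $pp'=-r^2h/4$ and $(p+pp')'=\frac{h'}{2h}(p^2)'$. Thus $p$ decreases on $[u_0,c]$, and $p+pp'\le Lp^2$ on $[u_1,c]$. Hence $p\ge(1-e^{-L(c-u)})/L$ there, and consequently
\[
p(\sigma t)\ge\frac{1-e^{-2.62(2.375-t)}}{2.62\,\sigma}\qquad(1.46\le t\le2.375).
\]
This gives $\int_{u_1}^cp\,du>0.2168$, and $p\ge p_1:=0.346/\sigma$ on $[u_0,u_1]$.

It remains to estimate $I=\int_0^{u_0}p\,du=\frac12\int_{r_0}^\infty u_r^2\,r\,dr$, where $u(r_0)=u_0$. Put $p_0=p(u_0)$ and $I'=\frac12\int_{r_0}^\infty|\eta|u^2r\,dr$. Testing the equation with $u$ on $\{r>r_0\}$ gives $I+I'=u_0p_0$. For $r>r_0$,
\[
\big(r^2(u_r^2+\eta u^2)\big)_r=(r^2\eta)_r\,u^2\le-2r|\eta|u^2 .
\]
Integrating up to infinity, we find $u_r^2\ge|\eta|u^2$ and $p_0^2\ge I'$. Hence $I\ge\max\{u_0p_0/2,\ u_0p_0-p_0^2\}$. This maximum is increasing in $p_0$, so $I\ge u_0p_1-p_1^2$. Altogether,
\[
\int_0^cp\,du>0.2168+u_1p_1-p_1^2\ge0.2168+1.46\cdot0.346-0.346^2>0.602,
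\]
which contradicts \eqref{eq:energy}.
\end{proof}

We apply \eqref{eq:bochner} with $\gamma=e^{-u^2/2}$ and $\chi=\frac7{4u}+\frac{3u}4$. If $\lam\le3$, the result is
\begin{equation}\label{eq:B}
\frac7{16}\Big\la\frac{\Pi^2}G\Big\ra\le\la(Z_0+\ep Z_1)\Pi\ra,
\end{equation}
where
\[
G=\frac{7e^{s/2}}{(7-s)(1+s)},\qquad Z_1=(s+6)e^{-s/2},\qquad Z_0=(s-6)e^{s/2}+Z_1 .
\]
The next lemma bounds the functions that arise from \eqref{eq:B} by combinations of $1$, $s$, $R$ and $S$.

\begin{lemma}\label{elem}
Let $W_0=\A Z_0$ and $W_1=\A Z_1-6$. For $0\le s\le5.65$ we have $W_0\ge-\frac43s$, $W_1\ge-\frac23s$, and
\begin{align}
(e^s-1)W_0&\le-8S,\label{eq:e1}\\
(e^s-1)(W_0+2W_1)&\le1.2\,(2R-s)-17.15\,S,\label{eq:e2}\\
G&\le1+0.27\,R-0.15\,s.\label{eq:e3}
\end{align}
\end{lemma}

\begin{proof}
We have $W_0+\frac43s=\sum\frac{4(n-3)s^n}{2^nn!(2n+1)}$, the sum being over odd $n\ge5$. At $s=5.65$ this equals $1.437\ldots$, while $s^5/4000=1.439\ldots$. Therefore
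\[
-\tfrac43s\le W_0\le-\tfrac43s+\tfrac{s^5}{4000}.
\]
The function $Z_1$ is convex, which gives $W_1\ge-\frac23s$. Since $Z_1'''=-\frac18se^{-s/2}$, Taylor's formula gives
\[
W_1=-\frac23s+\frac{s^2}{20}-\frac{s^4}{16}\int_0^1\!\!\int_0^1t^8\tau(1-\tau)^2e^{-s\tau t^2/2}\,d\tau\,dt .
\]
By Jensen's inequality the double integral is at least $e^{-9s/55}/108$. Hence
\[
W_1\le-\tfrac23s+\tfrac{s^2}{20}-\tfrac{s^4}{4400}.
\]
Let $\LL(s)=\coth(s/2)-2/s$. Then
\[
\frac S{e^s-1}=\LL,\qquad\frac{2R-s}{e^s-1}=\frac s2-\Big(1+\frac s2\Big)\LL,\qquad\LL\le\frac{s(140+s^2)}{840+20s^2},
\]
the last bound being a convergent of Lambert's continued fraction. Now \eqref{eq:e1} reduces to $0.21s^2+0.005s^4\le56/3$, which is true. Inequalities \eqref{eq:e2} and \eqref{eq:e3} reduce, respectively, to the positivity of
\begin{align*}
F_1&=175-168s+\tfrac{2819}{60}s^2-\tfrac{122}{55}s^3-\tfrac{21}{100}s^4+\tfrac1{110}s^5-\tfrac1{200}s^6,\\
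F_2&=s^{-1}\big[(7+6s-s^2)(1+0.27\,R-0.15\,s)-7e^{s/2}\big].
\end{align*}

Both functions are first convex and then concave. For $F_1$ this holds because $F_1'''<0$. For $F_2$, the coefficient of $s^3$ in the bracket is positive, and for $n\ge4$ that of $s^n$ is
\[
\frac{0.27(13+5n-n^2)-7(n+1)2^{-n}}{(n+1)!}.
\]
This is positive for $n\le6$ and negative for $n\ge7$, so $F_2''$ changes sign once.

A function of this shape lies above a tangent line on all of $[0,5.65]$ as soon as it lies strictly above it at $5.65$. We have
\begin{align*}
F_1(2.24)&=4.086\ldots,& F_1'(2.24)&=-0.893\ldots,& F_1(5.65)&=1.23\ldots,\\
F_2(2.5)&=0.072\ldots,& F_2'(2.5)&=0.010\ldots,& F_2(5.65)&=0.43\ldots.
\end{align*}
The two tangent lines are positive on $[0,5.65]$, and their values at $5.65$ are less than $1.05$ and $0.11$. So $F_1$ and $F_2$ are positive.
\end{proof}

\begin{lemma}\label{small}
The case $\lam\le3$ is impossible.
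\end{lemma}

\begin{proof}
Here $0<\ep\le2$. Write $\la s\ra=2\ep\zeta$. By \eqref{eq:GN} and \eqref{eq:norms}, $\la s\ra\le2y(1-y/25)$. Since $y=\ep/\lam\ge\ep/3$, this and \eqref{eq:rho} give
\begin{equation}\label{eq:zr}
\lam\zeta\le1-\ep/75,\qquad\lam\rho\ge1.039+1.075\,\ep .
\end{equation}
By \eqref{eq:test}, the right side of \eqref{eq:B} equals
\[
6\ep\la\Pi\ra+\Big(1-\frac\ep2\Big)\la(e^s-1)W_0\ra+\frac\ep2\la(e^s-1)(W_0+2W_1)\ra-\ep\la W_0+\ep W_1\ra .
\]
By Lemmas \ref{height} and \ref{elem} and by \eqref{eq:mom}, it is at most
\[
\ep^2\Big[7.2-(8-1.425\,\ep)\rho+\Big(\frac{22}{15}+\frac43\ep\Big)\zeta\Big].
\]
On the left side we use $\Pi^2/G\ge2\ep k\Pi-\ep^2k^2G$ with $k=1+0.8\,\ep$. By \eqref{eq:e3}, the left side is at least
\[
\frac7{16}\ep^2\big[2k(1+\rho\ep)-k^2(1+0.27\,\ep-0.3\,\ep\zeta)\big].
\]
Consequently,
\begin{align*}
0&\le6.7625+0.118125\,\ep+0.469\,\ep^2+0.0756\,\ep^3-(8-0.55\,\ep+0.7\,\ep^2)\rho\\
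&\quad+\Big(\frac{22}{15}+\frac43\ep-\frac{21}{160}\ep k^2\Big)\zeta .
\end{align*}
Both parentheses are positive for $0\le\ep\le2$. We multiply by $\lam=1+\ep$, insert \eqref{eq:zr}, and round the coefficients upwards. This gives
\[
0\le-0.08+0.035\,\ep+\ep^2(0.23-0.289\,\ep+0.077\,\ep^2).
\]
For $1.15\le\ep\le2$ the last parenthesis is negative, so the right side is negative. For $0<\ep\le1.15$ the parenthesis is at most $0.23-0.2\,\ep$, and the maximum of $0.035\,\ep+0.23\,\ep^2-0.2\,\ep^3$ over $\ep\ge0$ is $0.073\ldots$. So the right side is again negative, a contradiction.
\end{proof}

\begin{lemma}\label{large}
The case $\lam\ge3$ is impossible.
\end{lemma}

\begin{proof}
We use the following case of the theorem of Del Pino and Dolbeault \cite{DD}:
\begin{equation}\label{eq:DD}
\pi\|f\|_6^6\le\|\na f\|_2^2\,\|f\|_4^4\qquad\text{for all }f\in W^{1,2}(\R^2).
\end{equation}
Take $f=u\,V(u^2)^{1/4}$, where
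\[
V(s)=\frac{S+3R}s=\frac{(s+1)e^s-2s-1}{s^2}=\int_0^1(2-t)e^{st}dt\ge\frac32 .
\]
Since $y\ge2/3$, we have $\om'(y)\ge0.075$ and $\om(y)\ge0.022+0.075(y-\frac23)$. By \eqref{eq:norms} and \eqref{eq:mom},
\[
\frac{\|f\|_4^4}M=y-m\om+2y(1-y)(1-m\om')\le0.028+0.925\,(3y-2y^2)<\frac{15}{14}.
\]
So $\|f\|_4^4<4\pi$, and \eqref{eq:DD} gives $\|f\|_6^6\le4\|\na f\|_2^2$. Let $\nu=V'/V$. By \eqref{eq:test}, this reads
\begin{equation}\label{eq:DD2}
\big\la4(e^s-\lam)K-s^2V^{3/2}\big\ra\ge0,\qquad K=\A\big[\sqrt V(1+s\nu/2)^2\big].
\end{equation}

\emph{Step 1: bounds for $K$.} Let $g=4+s^2/13$ for $s\le6.5$ and $g=s+3/4$ for $s\ge6.5$. This is a $C^1$ function. We claim that
\begin{equation}\label{eq:K}
4\sqrt V\le4K\le g\sqrt V .
\end{equation}
The first inequality follows from $\sqrt V=\A[\sqrt V(1+s\nu)]$. For the second it suffices to show that
\begin{equation}\label{eq:g}
(1+s\nu)g+2sg'-(2+s\nu)^2\ge0 .
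\end{equation}
The left side is concave in $\nu$ and nonnegative at $\nu=0$, so we may replace $\nu$ by an upper bound. Now $\nu$ is the mean of $t$ for the weight $(2-t)e^{st}$ on $[0,1]$. It is at most the mean for the weight $e^{st}$, which is $(1+\LL)/2$.

The function $\LL$ is concave, and its tangent line at $s=4$ gives $\nu\le0.6+0.044\,s$. For $s\le6.5$, \eqref{eq:g} says that $5+s\nu-13\nu^2\ge0$. With this bound it becomes $0.32-0.0864\,s+0.018832\,s^2\ge0$, which is true. For $s\ge6.5$ we have $s\nu\le s-1+s/(e^s-1)\le s-0.99$, and \eqref{eq:g} becomes $0.74\,s\ge1.0126$. This proves \eqref{eq:K}.

\emph{Step 2: a pointwise inequality.} We claim that for all $s\ge0$,
\begin{equation}\label{eq:Psi}
\Psi:=4(e^s-3)K-s^2V^{3/2}\le T:=13.4\,R-4S-4\sqrt6 .
\end{equation}
For $n\ge1$ the coefficient of $s^n$ in $T$ is $(17.4-4n)/(n+1)!$. These coefficients change sign once, so $T$ first increases and then decreases. For the same reason, the inequality $T\ge6.7\,s-4\sqrt6$ holds on $[0,1.5]$, because it holds at $1.5$.

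If $e^s\ge3$, then \eqref{eq:K} gives $\Psi\le\sqrt V\,D$, where $D=(e^s-3)g-s^2V$. Explicitly,
\[
13D=(s^2-13s+39)e^s-143+26s-3s^2\quad(s\le6.5),\qquad D=-\tfrac14e^s-s-\tfrac54\quad(s\ge6.5).
\]
On $[0,6.5]$ we have $13D''=(s^2-9s+15)e^s-6$, which changes sign only once, between $2$ and $2.1$. Moreover $D'(0)>0$, $D'(3)>0$ and $D'(3.5)=-0.25\ldots$. So $D$ is convex on $[0,2]$, increases on $[0,3]$ and decreases on $[3.5,6.5]$. Its tangent line at $3.5$ shows that $D<8$ on $[3,3.5]$. In the following table $D$ and $\sqrt V$ are rounded up, and $T$ is rounded down.
\[
\begin{array}{c|cccccccc}
s&1.5&2&2.5&3&3.5&4&4.5&5\\\hline
D&-1.02&1.74&4.51&6.83&7.83&5.91&-1.47&-18.18\\
\sqrt V&1.79&2.08&2.43&2.86&3.40&4.07&4.90&5.94\\
T&4.5&11.6&19.7&28.6&36.7&41.1&36.0&10.0
\end{array}
\]
On each of the seven intervals, $\max D_+\cdot\max\sqrt V<\min T$. This proves \eqref{eq:Psi} on $[1.5,5]$.

On $[0,1.5]$, convexity gives $D\le5s-8<0$. If $e^s<3$, we use $K\ge\sqrt V$ instead, together with
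\[
4(e^s-3)-s^2V=(3-s)e^s+2s-11\le-8+4s+s^2/2\le5s-8 .
\]
In both cases $\Psi\le\sqrt{3/2}\,(5s-8)\le6.7\,s-4\sqrt6\le T$.

Finally let $s\ge5$. Then $\sqrt V\ge s$, and
\[
T=21.4\,R-4(e^s-1)-4\sqrt6\ge-4e^s(s-5)/s .
\]
So it suffices to check that $-e^{-s}D\ge4(s-5)/s^2$. On $[5,6]$ the left side is at least $(2s-9)/13\ge4(s-5)/25$. For $s\ge6$ it is at least $3/13$, while the right side is at most $1/5$. This proves \eqref{eq:Psi}.

\emph{Step 3: conclusion.} We have $\ep\ge2$ and $4K\ge2\sqrt6$. Hence \eqref{eq:DD2}, \eqref{eq:Psi} and \eqref{eq:mom} give
\[
0\le\la T\ra-2\sqrt6\,(\ep-2)=\ep\,\big(13.4-2\sqrt6-4\rho\ep\big).
\]
By \eqref{eq:rho}, $\rho\ge1.063$, so $4\rho\ep\ge8.504$. But $13.4-2\sqrt6=8.501\ldots$, a contradiction.
\end{proof}

Lemmas \ref{small} and \ref{large} prove \eqref{eq:m}, and with it Theorem \ref{main2}.

\section{Proof of Theorem \ref{main}}

Consider the set of $\al\in[0,1]$ such that
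\begin{equation}\label{eq:star}
E(u)\ge X_\al(Y(u))\qquad\text{for all }u\ne0 .
\end{equation}
The quotient $\om_\al/\om_{1/3}$ tends to $1$ uniformly as $\al\to1/3$. By \eqref{eq:m}, the set therefore contains some $\al<1/3$. Since $X_\al$ is continuous and decreasing in $\al$, the set is an interval $[\al_*,1]$ with $\al_*<1/3$. Taking $u=tQ$ in \eqref{eq:star} and letting $t\to0$, we obtain \eqref{eq:kappa} from Lemma \ref{compact}. By Proposition \ref{sixth}, $\kappa\ge1/480>1/22^2$, and so $\al_*>1/20$.

By Lemma \ref{exist}, $MT(\be,\al)$ is attained for $\be_0(\al)<\be<\bar\be(\al)$, and it equals $\be(1+\al)$ whenever it is not attained.

Suppose that $\al>\al_*$ and $\be\le\be_0(\al)$, or that $\al=\al_*$ and $\be<\be_0(\al)$. Every admissible pair satisfies
\[
X_{\al_*}(Y(u))\le E(u)=\frac\be{\be_0(\al)}X_\al(y)<X_{\al_*}(y),
\]
and hence $Y(u)<y$. By \eqref{eq:pair}, $J(v)<\be(1+\al)\le MT(\be,\al)$ for every $v$. This proves (i) and (iii).

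Now let $\al<\al_*$. Then
\[
\mu:=\inf_{u\ne0}\frac{E(u)}{X_\al(Y(u))}<1 .
\]
Along a minimizing sequence, $E/Y$ eventually stays below a constant smaller than $1$. By Lemma \ref{compact}(b), $Y$ stays away from $0$. By Lemma \ref{compact}(a), the infimum is attained by some $u_*$. As $\om_{1/3}$ is convex and $\om_{1/3}(1)=1/16$, \eqref{eq:m} gives $E(u_*)>\frac{15}{16}Y(u_*)$. Thus $\mu>15/16$. Put $\be_*(\al)=\mu\be_0(\al)$.

If $\be<\be_*(\al)$, every admissible pair satisfies $\mu X_\al(Y(u))\le E(u)<\mu X_\al(y)$. So $Y(u)<y$, and as before there is no maximizer.

If $\be\ge\be_*(\al)$, then $(u_*,y)$ is admissible for some $y\le Y(u_*)$. The corresponding function $v$ has $J(v)\ge\be(1+\al)$. Either $v$ is a maximizer, or $MT(\be,\al)>\be(1+\al)$ and Lemma \ref{exist} provides one. This proves (ii). \qed

\end{document}
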